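# Importance values via losing hitting sets: a short proof of the complexity classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mascle, Baier, Funke, Jantsch and Kiefer defined the importance of a state for a temporal specification as a Shapley value. They classified its complexity for specifications ranging from reachability to LTL and CTL. We give a short proof of the whole classification. All linear-time lower bounds for usefulness and importance follow from one lemma: a game can be extended by a state that is critical exactly for the losing sets that hit a given family of sets. The CTL lower bounds follow from the same idea, written as one propositional formula.

## 1. The theorem

### Definitions

**Games.** A *game* consists of a finite directed graph without dead ends on a set $S$ of states, an initial state $s_0$, and an *objective*, which is a property of infinite paths. A *play* is an infinite path from $s_0$.

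Given $T\subseteq S$, player Sat chooses the successor at the states in $T$, and player Unsat chooses it elsewhere. If Sat can force the objective, we call $T$ *winning* and put $v(T)=1$. Otherwise $T$ is *losing* and $v(T)=0$.

Write $\mathrm{Inf}(E)$ for "$E$ is visited infinitely often" and $\mathrm{Fin}(E)$ for its negation. Besides reachability, Büchi and parity objectives, we consider:

- *explicit Muller*: a list of the permitted sets of infinitely visited states;
- *Rabin*: a disjunction of pairs $\mathrm{Inf}(E)\wedge\mathrm{Fin}(F)$;
- *Streett*: the complement of a Rabin objective;
- *Emerson–Lei*: a Boolean combination of conditions $\mathrm{Inf}(E)$;
- *LTL*: an LTL formula over state labels.

All these games are determined [8], so Unsat has a winning strategy when $T$ is losing.

**CTL.** A *modal transition system* has labelled states, an initial state, mandatory edges and optional edges. Every state has a mandatory outgoing edge. Sat decides which optional edges leaving $T$ to keep, and Unsat decides for the other states. Sat wins if the resulting Kripke structure satisfies a given CTL formula.

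In *two-turn CTL*, Sat chooses first, and $v(T)\in\{0,1\}$ records whether she can force a win. In *concurrent CTL*, the choices are simultaneous and randomised, and $v(T)$ is her minimax winning probability.

**Importance.** In every setting $v$ is monotone. Given a partition of the states into $n$ blocks, order the blocks uniformly at random, and let $T$ be the union of those preceding a block $B$. The *importance* of $B$ is
$$I(B)=\mathbb E\,[\,v(T\cup B)-v(T)\,].$$
The *value problem* asks whether $v(T)=1$ for a given $T$. The *usefulness problem* asks whether $I(B)>0$. The *importance problem* asks for $n!\,I(B)$, and its *threshold version* asks whether $I(B)>\eta$ for a given rational $\eta$.

**Theorem** (Mascle et al. [1, Table I]). *The problems have the following complexities. Entries denote completeness unless marked "in".*

| Specification | Value | Usefulness | Importance |
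|---|---|---|---|
| LTL | 2EXPTIME | 2EXPTIME | 2EXPTIME |
| Emerson–Lei | PSPACE | PSPACE | PSPACE |
| Reachability, Büchi, explicit Muller | P | NP | #P |
| Parity | in NP ∩ coNP | NP | #P |
| Rabin | NP | $\Sigma_2^p$ | $\#\mathrm P^{\mathrm{NP}}$ |
| Streett | coNP | $\Sigma_2^p$ | $\#\mathrm P^{\mathrm{NP}}$ |
| Two-turn CTL | $\Sigma_2^p$ | $\Sigma_3^p$ | $\#\mathrm P^{\Sigma_2^p}$ |
| Concurrent CTL | in EXPTIME | in EXPTIME | in EXPTIME |

*A decision class in the last column refers to the threshold version, and $I(B)$ can then be computed within the same resource bound. The upper bounds hold for all partitions. The lower bounds hold for partitions into singletons.*

As in [1], decision reductions use logarithmic space, and counting reductions are polynomial-time Turing reductions. Our counting reductions make one query.

### Previous proofs and what is new

The only earlier proof of the classification that I know is the original one. Later work on responsibility in transition systems [2, 3] reuses its hardness results. There are related #P-hardness results for connectivity games [4] and for games with independently randomised ownership of states [5].

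The proof in [1] has five separate constructions for usefulness: for LTL, reachability, Emerson–Lei, Rabin and two-turn CTL. A sixth handles the CTL value problem. The contribution here is a simpler proof of the same theorem.

- **One lemma replaces the four linear-time constructions' separate analyses of ownership.** Its proof has three short cases and is the same for every objective.
- **For LTL and Emerson–Lei, only Sat's states are tested.** The original proofs force the ownership of both players' states. We reduce from the complement of the value problem, so monotonicity replaces the second test. Theorems IV.3 and IV.7 of [1] become one short corollary.
- **Counting needs no further construction.** In each reduction from Boolean formulas, critical sets correspond bijectively to solutions and have equal size. This removes the detour in [1] through 1-in-3SAT and sums over coalition sizes.
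- **The CTL reduction is propositional.** It needs no chains of choice gadgets and no temporal formulas to check that the players' choices are legal.

Several ingredients come from [1]: edges to sinks that force ownership, assignments encoded by owned literal states, counting critical sets of equal size, and complementation. The clause–literal game in Section 4.3 goes back to Emerson and Jutla [6]. The view of CTL in Section 5 is that of Boolean games [7].

## 2. Standard facts and upper bounds

### Classical inputs

The linear-time entries of the value column are the classical complexities of solving ordinary games. We quote them, as [1] does: see [8, 9] for reachability and Büchi, [10] for explicit Muller, [6] for Rabin and Streett, [11] for Emerson–Lei, and [12] for LTL. Parity games are moreover in UP ∩ coUP [13].

We also use the standard complete problems of the polynomial hierarchy. Identify an assignment $\nu$ of $x_1,\dots,x_m$ with its set of $m$ true literals. For CNFs $\alpha,\beta$ and a DNF $\psi$, put
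$$A_0=\{\nu:\alpha(\nu)\},\qquad A_1=\{\nu:\neg\exists y\,\beta(\nu,y)\},\qquad A_2=\{\nu:\neg\exists y\forall z\,\psi(\nu,y,z)\},$$
where $y,z$ are blocks of variables. We may assume that $m\ge1$ and that clauses are nonempty.

Deciding $A_k\ne\emptyset$ is $\Sigma_{k+1}^p$-complete, and deciding $\exists y\forall z\,\psi(y,z)$ is $\Sigma_2^p$-complete [14]. Computing $|A_k|$ is $\#\mathrm P^{\Sigma_k^p}$-hard, where $\Sigma_0^p=\mathrm P$ [15, 16].

For completeness, here is the usual reason for the counting statement when $k\geq1$. Record an accepting run of the oracle machine, its oracle answers, and the lexicographically least existential witness for each positive answer. Pad these records to a fixed length. Each accepting run has exactly one record, and being a correct record is a $\Pi_k^p$ property. The Cook–Levin construction puts this property in the form defining $A_k$, with $\nu$ encoding the record.

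### Upper bounds

CTL model checking is in P, so the two-turn value problem is in $\Sigma_2^p$ by its definition. The concurrent value is that of a matrix game of exponential size, so linear programming computes it in exponential time.

For Emerson–Lei, LTL and concurrent CTL, we sum over the $n!$ orders. This takes polynomial space, doubly exponential time and exponential time, respectively.

In the other rows, guess an order and accept if $v(T\cup B)=1$ and $v(T)=0$. There are exactly $n!\,I(B)$ accepting runs. So if $V$ denotes the value problem, importance is in $\#\mathrm P^V$ and usefulness is in $\mathrm{NP}^V$. For parity, replace the two oracle calls by the unambiguous machines of [13], which preserves the number of accepting runs. This proves all the upper bounds.

### Critical sets

From now on the blocks are singletons. Call a state *idle* if it offers no choice: it has one successor in a game, or no optional edge in a modal system. Its owner is irrelevant, so **we leave idle states out of all sets $T$**.

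A set $T\not\ni t$ is *critical* for $t$ if $T$ is losing and $T\cup\{t\}$ is winning. Thus $t$ is useful exactly when it has a critical set.

The random order induces a uniform order on the $N$ non-idle states. If $t$ has exactly $M$ critical sets, all of size $j$, then
$$I(t)=M\,\frac{j!\,(N-1-j)!}{N!}.\tag{1}$$
So it suffices to construct an instance whose critical sets have one known size and are in bijection with $A_k$. This proves both $\Sigma_{k+1}^p$-hardness of usefulness and $\#\mathrm P^{\Sigma_k^p}$-hardness of importance.

All constructions below are local and use logarithmic space.

## 3. The hitting-set lemma

Let $G$ be a game on $S$ with two absorbing states $\mathsf{win}$ and $\mathsf{lose}$. Assume that every infinite path reaching $\mathsf{win}$ satisfies the objective, and that none reaching $\mathsf{lose}$ does.

Let $\mathcal C$ be a family of nonempty sets of states, with union $U$. Assume that each state in $U$ has an edge to $\mathsf{lose}$ and at least one other edge. A *hitting set* is a set that meets every $C\in\mathcal C$.

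Form the game $G[\mathcal C]$ by adding a new initial state $a$, a state $t$, a state $q_C$ for each $C\in\mathcal C$, and these edges:
$$
\begin{aligned}
a&\to \mathsf{win},\ t,\ \text{every }q_C, &\qquad p&\to t\quad\text{for }p\in U,\\
q_C&\to \mathsf{lose},\ \text{every }p\in C, & t&\to \mathsf{win},\ s_0.
\end{aligned}
$$
The idle states are the same as in $G$. Give $G[\mathcal C]$ any objective with the following two properties.

- **(O1)** Sat wins the plays that reach $\mathsf{win}$. She loses those that reach $\mathsf{lose}$ or visit $t$ infinitely often.
- **(O2)** If a play has a suffix $t\rho$, where $\rho$ is a play of $G$, then it has the same winner as $\rho$.

Such an objective exists within each class that we need. In LTL formulas, state names are fresh atomic propositions.

| Objective of $G$ | Objective of $G[\mathcal C]$ |
|---|---|
| reach $\mathsf{win}$ | reach $\mathsf{win}$ |
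| Emerson–Lei or Rabin condition $\varphi$ | $\varphi\wedge\mathrm{Fin}(t)$ |
| LTL formula $\varphi$ | $\mathsf F\,\mathsf{win}\ \vee\ \mathsf F\big(t\wedge\mathsf X(\varphi\wedge\mathsf G\neg t)\big)$ |

For a Rabin condition, this means adding $t$ to the Fin-set of every pair.

**Lemma.** *A set $T\not\ni t$ is critical for $t$ in $G[\mathcal C]$ if and only if $a\notin T$, every $q_C$ belongs to $T$, and $T\cap S$ is a hitting set that is losing in $G$.*

*Proof.* **Case 1: $a\in T$.** Sat moves to $\mathsf{win}$. So $T$ is winning and is not critical.

**Case 2: $a\notin T$, and some $C$ has $q_C\notin T$ or $C\cap T=\emptyset$.** Unsat moves to $q_C$. If he owns it, he moves to $\mathsf{lose}$. Otherwise Sat must move to $\mathsf{lose}$ or to a state of $C$, from which Unsat moves to $\mathsf{lose}$. So $T\cup\{t\}$ is losing, and $T$ is not critical.

**Case 3: $a\notin T$, every $q_C$ is in $T$, and $T$ meets every $C$.** Whatever Unsat does at $a$, Sat can bring the play to $\mathsf{win}$ or to $t$: from $q_C$ she plays $q_C\to p\to t$ with $p\in C\cap T$. Hence $T\cup\{t\}$ is winning. It remains to show that $T$ wins $G[\mathcal C]$ exactly when $T\cap S$ wins $G$.

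Suppose $T\cap S$ wins $G$. Sat begins as above. If Unsat moves from $t$ to $s_0$, she follows her winning strategy in $G$. That strategy never lets the play enter $U\setminus T$, since Unsat could move from there to $\mathsf{lose}$. So he never gets to use a new edge. The play stays in $G$, and Sat wins by (O2).

Suppose $T\cap S$ loses $G$. Unsat moves from $a$ to $t$. At every visit to $t$ he moves to $s_0$ and starts his winning strategy in $G$ afresh. If $t$ is visited infinitely often, he wins by (O1). Otherwise he wins by (O2), applied to the last visit. ∎

So the critical sets are exactly the losing hitting sets of $G$, each enlarged by the same $|\mathcal C|$ states.

## 4. Linear-time lower bounds

### 4.1 LTL and Emerson–Lei

Take an instance of the value problem with objective $\varphi$ in which Sat owns the set $P$. Form $G$ by adding the two sinks and an edge $p\to\mathsf{lose}$ for each $p\in P$. Give it the objective
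$$\mathsf F\,\mathsf{win}\vee(\varphi\wedge\mathsf G\neg\mathsf{lose})\qquad\text{or}\qquad \mathrm{Inf}(\mathsf{win})\vee(\varphi\wedge\mathrm{Fin}(\mathsf{lose})),$$
respectively. When Sat owns $P$, the new edges only allow her to resign, so $v(P)$ is unchanged.

Let $\mathcal C=\{\{p\}:p\in P\}$. The hitting sets are the supersets of $P$. By monotonicity, one of them is losing exactly when $P$ is losing. The lemma gives
$$t\text{ is useful in }G[\mathcal C]\iff v(P)=0.$$
Both 2EXPTIME and PSPACE are closed under complement. So usefulness is 2EXPTIME-hard for LTL and PSPACE-hard for Emerson–Lei. Taking $\eta=0$ gives the same bounds for the threshold problem. ∎

### 4.2 Reachability, Büchi, parity and explicit Muller

Let $G_0$ have initial state $b$, states $d_1,\dots,d_m$, one state for each literal $x_i$ or $\bar x_i$, and the two sinks. Its objective is to reach $\mathsf{win}$, and its edges are
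$$b\to\mathsf{lose},\,d_1,\dots,d_m;\qquad d_i\to\mathsf{win},\,x_i,\,\bar x_i;\qquad \ell\to\mathsf{win},\,\mathsf{lose}\quad\text{for each literal }\ell.$$
Let $\mathcal C_0$ consist of $\{b\}$ and the pairs $\{x_i,\bar x_i\}$.

Sat wins from a literal exactly when she owns it. She therefore wins from $d_i$ exactly when she owns $d_i$ or both of $x_i,\bar x_i$. If she owns $b$, she loses exactly when she loses from every $d_i$. Hence the losing hitting sets for $\mathcal C_0$ are precisely the sets $\{b\}\cup\nu$, where $\nu$ is an assignment.

Given a CNF $\alpha$, add its clauses, viewed as sets of literals, to $\mathcal C_0$. The losing hitting sets are now the sets $\{b\}\cup\nu$ with $\nu\in A_0$. All have size $m+1$. By the lemma and (1), usefulness is NP-hard and importance is #P-hard.

Since $\mathsf{win}$ is absorbing, reaching it is also a Büchi objective, a parity objective, and the explicit Muller objective $\{\{\mathsf{win}\}\}$. ∎

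### 4.3 Rabin and Streett

Given a CNF $\beta(x,y)$, extend $G_0$ by a state $h$, a state for each clause $K$, and a state for each $y$-literal $\lambda$. Add the edges
$$b\to h;\qquad h\to\mathsf{win},\ \text{every clause};\qquad K\to\mathsf{lose},\ \text{every literal of }K;\qquad \lambda\to h.$$
The $y$-literals are idle. Take the Rabin objective
$$\mathrm{Inf}(\mathsf{win})\ \vee\ \bigvee_\lambda\big(\mathrm{Inf}(\lambda)\wedge\mathrm{Fin}(\bar\lambda)\big).$$
Let $\mathcal C$ consist of $\mathcal C_0$ and the singleton $\{K\}$ for each clause state $K$.

A hitting set containing $h$ wins by $b\to h\to\mathsf{win}$. Together with the argument of Section 4.2, this shows that every losing hitting set has the form
$$T_\nu=\{b\}\cup\nu\cup\{\text{all clause states}\}.$$
Each $T_\nu$ is a hitting set, and with it Sat loses from every $d_i$. So $T_\nu$ is winning exactly when Sat wins from $h$. We show that this happens exactly when $\beta(\nu,y)$ is satisfiable.

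Suppose an assignment $\mu$ of $y$ satisfies it. At each clause Sat picks a literal in $\nu\cup\mu$. If this is an $x$-literal, she owns it and moves to $\mathsf{win}$. If the play never reaches $\mathsf{win}$, some $\lambda\in\mu$ is visited infinitely often, and $\bar\lambda$ is never visited. Sat wins either way.

Suppose it is unsatisfiable. Unsat keeps an assignment $\mu$ of $y$, initially arbitrary. At $h$ he picks a clause that is false under $\nu\cup\mu$. If Sat picks an $x$-literal, he owns it and moves to $\mathsf{lose}$. If she picks a $y$-literal $\lambda$, he flips its variable in $\mu$, making $\lambda$ true. So $\mathsf{win}$ is never reached, and for each $\lambda$ the visits to $\lambda$ and $\bar\lambda$ alternate. No Rabin pair is satisfied, and Unsat wins.

The losing hitting sets are thus the sets $T_\nu$ with $\nu\in A_1$, and they have equal size. By the lemma and (1), usefulness is $\Sigma_2^p$-hard and importance is $\#\mathrm P^{\mathrm{NP}}$-hard.

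For Streett objectives, complement the objective of the resulting game. By determinacy, this replaces $v(T)$ by $1-v(T^{c})$. Reversing the random order then shows that every importance is unchanged, so the same bounds hold. ∎

## 5. Two-turn CTL

Let $\Phi$ be a propositional formula whose variables are distributed among a set of *controllers*. Build a modal transition system as follows.

- The initial state has a mandatory edge to one state for each controller.
- Each variable $w$ has its own state, the only one labelled $w$. It is entered by an optional edge from the controller of $w$.
- Every state other than the initial one has a mandatory self-loop.

Only controllers can be non-idle. The formula $\mathsf{EF}\,w$ holds initially exactly when the controller of $w$ keeps the edge to $w$. Take as specification $\Phi$ with every $w$ replaced by $\mathsf{EF}\,w$. Then
$$v(T)=1\iff\exists(\text{variables controlled by }T)\ \forall(\text{other variables})\ \Phi.\tag{2}$$
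With two controllers, (2) shows that the value problem is $\Sigma_2^p$-hard.

Now take a DNF $\psi(x,y,z)$. The controllers are $a$, $b$, $t$ and the $2m$ literals $x_i,\bar x_i$. Each controls a variable with its own name, called its *flag*. In particular, $x_i$ and $\bar x_i$ are now independent variables, and we read the $x$-literals of $\psi$ as these flags. In addition, $b$ controls the block $y$ and $a$ controls the block $z$. Put
$$\Phi=a\vee\Big(b\wedge\bigwedge_i(x_i\vee\bar x_i)\wedge\Big(t\vee\bigvee_i(x_i\wedge\bar x_i)\vee\psi\Big)\Big).$$
Flags occur only positively. So in (2) we may set Sat's flags to true and Unsat's flags to false.

Let $T$ be critical for $t$. Since $T$ is losing, $a\notin T$. Since $T\cup\{t\}$ is winning, $T$ then contains $b$ and meets every pair $\{x_i,\bar x_i\}$. Since $T$ is losing, it contains no whole pair. Thus $T=\{b\}\cup\nu$ for an assignment $\nu$.

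For every $T$ of this form, $T\cup\{t\}$ is winning. By (2), $T$ itself is winning exactly when $\exists y\forall z\,\psi(\nu,y,z)$.

The critical sets are therefore the sets $\{b\}\cup\nu$ with $\nu\in A_2$, all of size $m+1$. By (1), usefulness is $\Sigma_3^p$-hard and importance is $\#\mathrm P^{\Sigma_2^p}$-hard. This completes the proof of the theorem. ∎

## References

1. C. Mascle, C. Baier, F. Funke, S. Jantsch, S. Kiefer. Responsibility and verification: Importance value in temporal logics. LICS 2021. arXiv:2102.06655.
2. C. Baier, S. Klüppelholz, J. Lehmann. Responsibility in actor-based systems. arXiv:2412.05162.
3. C. Baier, R. Klatt, S. Klüppelholz, M. Korn, J. Lehmann. Backward responsibility in transition systems beyond safety. arXiv:2506.05192.
4. Y. Bachrach, E. Porat, J. S. Rosenschein. Sharing rewards in cooperative connectivity games. *J. Artif. Intell. Res.* 47 (2013), 281–311.
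5. S. Bahmani, R. Ibsen-Jensen, S. Paul, S. Schewe, F. Slivovsky, Q. Tang, D. Wojtczak, S. Zhu. The complexity of games with randomised control. arXiv:2601.07775.
6. E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. FOCS 1988.
7. P. Harrenstein, W. van der Hoek, J.-J. Meyer, C. Witteveen. Boolean games. TARK 2001.
8. E. Grädel, W. Thomas, T. Wilke (eds.). *Automata, Logics, and Infinite Games.* LNCS 2500, Springer, 2002.
9. N. Immerman. Number of quantifiers is better than number of tape cells. *J. Comput. Syst. Sci.* 22 (1981).
10. F. Horn. Explicit Muller games are PTIME. FSTTCS 2008. For a corrected correctness proof, see Z. Liang et al., Connectivity in the presence of an opponent, arXiv:2304.08783.
11. P. Hunter, A. Dawar. Complexity bounds for regular games. MFCS 2005.
12. R. Rosner. *Modular Synthesis of Reactive Systems.* PhD thesis, Weizmann Institute, 1992.
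13. M. Jurdziński. Deciding the winner in parity games is in UP ∩ co-UP. *Inf. Process. Lett.* 68 (1998).
14. L. Stockmeyer, The polynomial-time hierarchy; C. Wrathall, Complete sets and the polynomial-time hierarchy. Both in *Theor. Comput. Sci.* 3 (1976).
15. L. Valiant. The complexity of enumeration and reliability problems. *SIAM J. Comput.* 8 (1979).
16. L. Hemaspaandra, H. Vollmer, The satanic notations: counting classes beyond #P and other definitional adventures, *SIGACT News* 26 (1995); A. Durand, M. Hermann, P. Kolaitis, Subtractive reductions and complete problems for counting complexity classes, *Theor. Comput. Sci.* 340 (2005).
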